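\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\title[Singular Sets with Rough Domain Metric]{A Characterization of the Singular Sets of Energy-minimizing Harmonic Maps with Rough Domain Metric}
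\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng \cite{cheng} proved that an energy-minimizing map from an $n$-dimensional domain with an $L^{\infty}$ metric into a closed simply-connected manifold has a singular set of Hausdorff dimension less than $n-2$. We determine which sets occur. For every $n \geq 3$ and every closed target of positive dimension with finite fundamental group, a compact set is the singular set of such a minimizer if and only if its Assouad dimension is less than $n-2$. The domain metric can be taken conformally flat and smooth away from the set. In particular, for each of these targets the Schoen--Uhlenbeck bound $n-3$ fails, and singular sets of every dimension below $n-2$ exist.
\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Throughout, $N$ is a smooth, closed, connected Riemannian manifold of dimension $k \geq 2$, regarded as a submanifold of $\RR^{m}$, and $B$ is the open unit ball of $\RR^{n}$, $n \geq 3$. We consider measurable Riemannian metrics $g$ on $B$ such that, almost everywhere and in the sense of symmetric matrices,
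\begin{equation}
\label{ellipticity}
\Lambda^{-1}\delta^{ij} \leq \sqrt{g}\,g^{ij} \leq \Lambda\delta^{ij}.
\end{equation}
For $u \in W^{1,2}(B; N)$ and an open set $A \subset B$ we write
\[
E_{g}(u, A) = \int_{A}\sqrt{g}\,g^{ij}\partial_{i}u\cdot\partial_{j}u, \qquad E^{0}(u, A) = \int_{A}|\nabla u|^{2}.
\]
As in \cite{cheng}, $\fM_{\Lambda}$ is the set of maps $u \in W^{1,2}(B; N)$ which, for some $g$ satisfying \eqref{ellipticity}, minimize $E_{g}$ on every ball $B_{r}(x) \subset\subset B$ among $N$-valued maps with the same trace. The singular set $\sing u$ consists of the points of $B$ having no neighborhood on which $u$ is H\"older continuous.

The \emph{Assouad dimension} $\dim_{A}K$ of a set $K \subset \RR^{n}$ is the infimum of the $s \geq 0$ for which there is a constant $C$ such that, for all $x$ and all $0 < r' < r$,
\begin{equation}
\label{assouad}
K \cap B_{r}(x) \text{ can be covered by } C(r/r')^{s} \text{ balls of radius } r'.
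\end{equation}
It is at least the Hausdorff dimension, with equality for self-similar sets satisfying the open set condition \cite{fraser}. Our main result identifies the singular sets of maps in $\bigcup_{\Lambda}\fM_{\Lambda}$.

\begin{thm}
\label{main}
Suppose $\pi_{1}(N)$ is finite, and let $K \subset B$ be compact. Then $K = \sing u$ for some $\Lambda$ and some $u \in \fM_{\Lambda}$ if and only if $\dim_{A}K < n-2$.
\end{thm}

The picture for smooth $g$ is very different. There $\sing u$ has dimension at most $n-3$ and is discrete when $n = 3$, by Schoen and Uhlenbeck \cite{su}. It is $(n-3)$-rectifiable, by Simon \cite{simon} for analytic targets and Naber and Valtorta \cite{nv} in general. Its possible size also depends on the target: for instance, minimizers from three-dimensional domains into the round sphere $S^{k}$, $k \geq 3$, are smooth \cite{su2}.

Under \eqref{ellipticity} alone there is no monotonicity formula, and the theory rests on the following three results.

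\begin{thm}[Shi \cite{shi}]
\label{shi}
There is $\ep_{0} = \ep_{0}(n, N, \Lambda) > 0$ such that $E^{0}(u, B_{r}(x)) \geq \ep_{0}r^{n-2}$ whenever $u \in \fM_{\Lambda}$, $x \in \sing u$ and $B_{r}(x) \subset\subset B$.
\end{thm}

\begin{thm}[{Cheng \cite[Theorem 1.1]{cheng}}]
\label{compactness}
Let $u_{j} \in \fM_{\Lambda}$ be minimizers for metrics $g_{j}$ satisfying \eqref{ellipticity}, with $\sup_{j}E^{0}(u_{j}, B) < \infty$. Then there are a subsequence, a map $u \in \fM_{\Lambda}$ and a metric $g$ satisfying \eqref{ellipticity} such that $E_{g_{j}}(u_{j}, B') \to E_{g}(u, B')$ for every ball $B' \subset\subset B$.
\end{thm}

\begin{thm}[{Hardt, Kinderlehrer and Lin \cite{hkl}; see \cite[Theorem 1.4]{cheng}}]
\label{universal}
If $N$ is simply-connected, then $E^{0}(u, B_{1/2}) \leq C(n, N, \Lambda)$ for all $u \in \fM_{\Lambda}$.
\end{thm}

From these, Cheng deduced that for simply-connected $N$ the singular set has Hausdorff dimension at most $n-2-\ep(n, N, \Lambda)$. This left a gap of almost one dimension between the rough and the smooth theory. The necessity in Theorem \ref{main} comes from the following modest sharpening of Cheng's estimate, which holds for any $N$.

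\begin{thm}
\label{upper}
Suppose $u \in \fM_{\Lambda}$ satisfies
\begin{equation}
\label{morrey}
r^{2-n}E^{0}(u, B_{r}(x)) \leq E_{0} \quad \text{whenever } B_{2r}(x) \subset B.
\end{equation}
Then every compact subset of $\sing u$ has Assouad dimension at most $s$, where $s = s(n, N, \Lambda, E_{0}) < n-2$.
\end{thm}

The substance of the paper is the converse.

\begin{thm}
\label{existence}
Suppose $\pi_{1}(N)$ is finite, and let $K \subset \overline{B}$ be compact with $\dim_{A}K < n-2$. Then there are a constant $\Lambda$, a function $a: B \to [1, \Lambda]$ which is smooth on $B \setminus K$, and a map $u \in W^{1,2}(B; N)$ with the following properties.
\begin{enumerate}
\item $u$ is smooth on $B \setminus K$ and has no limit at any point of $K \cap B$.
\item For every $v \in W^{1,2}(B; N)$ with the same trace as $u$,
\begin{equation}
\label{gap}
\int_{B}a|\nabla v|^{2} \geq \int_{B}a|\nabla u|^{2} + \frac{1}{2}\int_{B}a|\nabla(v-u)|^{2}.
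\end{equation}
\end{enumerate}
Thus $\sing u = K \cap B$, and $u$ is the unique minimizer with its boundary values for the conformally flat metric $g_{ij} = a^{2/(n-2)}\delta_{ij}$.
\end{thm}

\begin{coro}
\label{consequences}
Suppose $\pi_{1}(N)$ is finite; for example, let $N$ be a round sphere.
\begin{enumerate}
\item For every $s \in (0, n-2)$, some map in $\bigcup_{\Lambda}\fM_{\Lambda}$ has as singular set a Cantor set of Hausdorff dimension $s$.
\item For every $p > 2$, some map in $\bigcup_{\Lambda}\fM_{\Lambda}$ does not belong to $W^{1,p}_{\mathrm{loc}}(B)$.
\item For $n = 3$, the set $\{0\} \cup \{2^{-j}e_{1}\}_{j \geq 1}$ is the singular set of a map in $\bigcup_{\Lambda}\fM_{\Lambda}$, while the set $\{0\} \cup \{j^{-1}e_{1}\}_{j \geq 2}$ is not.
\end{enumerate}
\end{coro}

Large singular sets are known in related problems. John, Mal\'y and Star\'a \cite{jms} found nowhere continuous solutions of linear elliptic systems with measurable coefficients, by coupling the components. Jiang, Li and Yu \cite{jly} prescribe any compact null subset of a line as the singular set of a stationary harmonic map in dimension three. There the target metric is part of the construction and no minimality is asserted. In Theorem \ref{existence} the target is given, the map is minimizing, and only one scalar coefficient is at our disposal.

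Some hypothesis on $N$ is needed, since minimizers into a flat torus are continuous by De Giorgi's theorem. We do not classify singular sets for targets with infinite fundamental group. Our constant $\Lambda$ is large, and we do not determine which sets occur for a given $\Lambda$.

The strategy for Theorem \ref{existence} is as follows. We cut the complement of $K$ into intertwined connected cells, and assign to each cell $\alpha$ a point $p_{\alpha} \in N$. The coefficient $a$ is very large inside each cell, so a minimizer is almost constant there. Each cell is tied by ``springs'' to $k+1$ cells of the preceding generation, whose assigned points surround $p_{\alpha}$. A conductor of size $\ell$ has conductance of order $\ell^{n-2}$, so the condition $\dim_{A}K < n-2$ lets us make the total pull of the next generation negligible. A fixed point argument then tunes all the springs at once so that every cell stays near its assigned point. The resulting harmonic map oscillates over all of $N$ near each point of $K$, and a Hardy inequality shows that it is minimizing.

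Several ingredients have earlier sources. The cells are built from Walsh's monotone maps \cite{walsh, walsh2}. That scalar conductivities can imitate arbitrary networks when $n \geq 3$ is the theme of Camar-Eddine and Seppecher \cite{cs}. Minimizing under a convex constraint and then showing that the constraint is inactive is the method of Hildebrandt, Kaul and Widman \cite{hkw}. Our arguments for uniqueness and for minimality go back to J\"ager and Kaul \cite{jk1, jk2}.

The paper is organized as follows. Section 2 constructs the cells. Section 3 defines a family of coefficients and studies a constrained minimization problem. In Section 4 we select one coefficient and prove Theorem \ref{existence}. Section 5 contains the proofs of Theorem \ref{upper}, Theorem \ref{main} and Corollary \ref{consequences}.

\section{Monotone maps and a cell decomposition}

In this section and the next two, $\pi_{1}(N)$ is finite and $K \subset \overline{B}$ is a compact set satisfying \eqref{assouad} for some $s < n-2$. We assume $K \neq \emptyset$, since otherwise a constant map proves Theorem \ref{existence}. To avoid boundary terms we regard $\overline{B}$ as a subset of the flat torus $\TT = \RR^{n}/16\ZZ^{n}$, and we put
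\[
\Omega = \TT \setminus K, \qquad \delta(x) = \dist(x, K).
\]
Since $\cH^{n-1}(K) = 0$, the set $\Omega$ is connected and dense. Distance in $N$, or in its universal cover $\tilde{N}$, is denoted by $d$.

For $0 < h \leq h_{0} = (100n)^{-1}$, let $\cW_{h}$ be the family of maximal closed dyadic cubes $Q$ with side length $\ell(Q) \leq h\dist(Q, K)$. These cubes have disjoint interiors, form a locally finite cover of $\Omega$, and satisfy
\[
\tfrac{1}{3}h\delta(x) < \ell(Q) \leq h\delta(x) \quad \text{for } x \in Q.
\]
In particular, the side lengths of intersecting cubes differ by a factor of at most $2$. By \eqref{assouad},
\begin{equation}
\label{summable}
\sum_{Q \in \cW_{h}}\ell(Q)^{n-2} < \infty.
\end{equation}

Two cubes \emph{touch} if they intersect, and are \emph{adjacent} if their intersection has dimension $n-1$. Two families of cubes touch, or are adjacent, if they contain cubes with this property. A \emph{chain} is a finite sequence of cubes in which consecutive members are adjacent. A family is \emph{connected} if any two of its members are joined by a chain within the family. The cubes that meet a compact connected subset of $\Omega$ form a connected family. We use the same terms for the $n$-simplices of a triangulation. The union of a family $\alpha$ of cubes is denoted by $X_{\alpha}$.

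\begin{prop}
\label{cells}
Let $\rho > 0$ be sufficiently small, depending on $N$, and let $\ep \in (0, 1)$. There exist $h \leq h_{0}$, a constant $L$, a partition $\cC$ of $\cW_{h}$ into connected families, called \textbf{cells}, and a finite set $\cC_{0} \subset \cC$ of \textbf{root cells}, together with
\begin{itemize}
\item a point $p_{\alpha} \in N$ and a weight $w_{\alpha} > 0$ for each $\alpha \in \cC$,
\item a set $S(\alpha)$ of $k+1$ cells adjacent to $\alpha$ for each $\alpha \notin \cC_{0}$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(C1)] Each cell $\alpha$ has at most $L$ cubes, and $L^{-1}w_{\alpha} \leq \ell(Q)^{n-2} \leq Lw_{\alpha}$ for $Q \in \alpha$. Each root cell contains a cube disjoint from $\overline{B}$.
\item[(C2)] If $\alpha$ and $\beta$ touch, then $d(p_{\alpha}, p_{\beta}) \leq 12\rho$.
\item[(C3)] For $\alpha \notin \cC_{0}$, the vectors $v_{\alpha\beta} = \exp_{p_{\alpha}}^{-1}p_{\beta}$, $\beta \in S(\alpha)$, are the vertices of a simplex in $T_{p_{\alpha}}N$ that contains the closed ball of radius $\rho/(2k)$ about $0$.
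\item[(C4)] For $\beta \notin \cC_{0}$, we have $\sum_{\alpha:\, \beta \in S(\alpha)}w_{\alpha} \leq \ep w_{\beta}$.
\item[(C5)] Every neighborhood of a point of $K$ contains $X_{\alpha} \cup X_{\beta}$ for two cells with $d(p_{\alpha}, p_{\beta}) \geq \frac{1}{2}\diam N$.
\end{enumerate}
\end{prop}

The proof uses a Whitney triangulation of $\Omega$. Consider those faces, of all dimensions, of cubes in $\cW_{h_{0}}$ which contain no smaller face of the same dimension of another such cube. They form a cell complex. Its barycentric subdivision triangulates $\Omega$, and we let $\cT$ be the set of its $n$-simplices. These fall into finitely many similarity classes, and the diameter $|\sigma|$ of $\sigma \in \cT$ is less than $1$ and comparable to $\delta$ on $\sigma$, with constants depending only on $n$.

Each vertex is the center of a face of some dimension $j \in \{0, \dots, n\}$, and each $\sigma \in \cT$ has exactly one vertex for each $j$. Fix an $n$-simplex $\Delta$. Sending the vertices of type $j$ to the $j$-th vertex of $\Delta$ defines a continuous folding map
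\[
\Pi: \Omega \to \Delta,
\]
which is an affine isomorphism on each $\sigma \in \cT$. On $\sigma$ it is $C|\sigma|^{-1}$-Lipschitz with $C|\sigma|$-Lipschitz inverse, where $C = C(n)$. Fix $\sigma_{0} \in \cT$ containing the point $(8, \dots, 8)$.

\begin{lemm}
\label{tree}
The set $\cT$ can be made into a tree with root $\sigma_{0}$, in which each $\sigma \neq \sigma_{0}$ is adjacent to its parent $\sigma^{+}$, so that the following holds. There are $C$ and $\kappa < 1$ such that for all $\sigma \in \cT$ and $D \geq 1$, the descendants $\sigma'$ lying $D$ generations below $\sigma$ satisfy
\[
\sum_{\sigma'}|\sigma'|^{n-2} \leq C\kappa^{D}|\sigma|^{n-2}.
\]
\end{lemm}

\begin{proof}
In this proof constants may depend on $K$. We first claim that there are $T, \eta, \delta_{0} > 0$ such that every $x \in \Omega$ with $\delta = \delta(x) \leq \delta_{0}$ is joined to a point $y$ with $\delta(y) \geq 2\delta$ by a segment of length at most $T\delta$ which stays at distance at least $\eta\delta$ from $K$.

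Indeed, by \eqref{assouad} the points $y \in B_{T\delta}(x)$ with $\delta(y) < 2\delta$ fill a fraction at most $CT^{s-n}$ of that ball. Fix $T \geq 2$ so that this is less than $1/2$. Next cover $K \cap B_{2T\delta}(x)$ by $C(T/\eta)^{s}$ balls of radius $\eta\delta$ meeting $K$. For small $\eta$ the doubled balls lie at distance at least $\delta/2$ from $x$, so the rays from $x$ that meet one of them make up a fraction at most $C(T/\eta)^{s}\eta^{n-1}$ of all rays. For small $\eta$ this is also less than $1/2$, and the claim follows.

Let $c(\sigma)$ be the minimum of $\sum|\sigma'|^{-1}$, summed over the members of a chain, among all chains from $\sigma$ to $\sigma_{0}$. A segment as in the claim meets boundedly many simplices, all of diameter comparable to $\delta$. We iterate the claim until we reach one of the finitely many simplices meeting $\{\delta \geq \delta_{0}\}$. Summing a geometric series gives
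\[
|\sigma|^{-1} \leq c(\sigma) \leq C|\sigma|^{-1}.
\]
Let $\sigma^{+}$ be the second member of an optimal chain from $\sigma$. Then $c(\sigma^{+}) = c(\sigma) - |\sigma|^{-1}$, so this defines a tree with root $\sigma_{0}$, and $c(\sigma^{+}) \leq \theta c(\sigma)$ for a fixed $\theta < 1$.

It follows that a descendant $D$ generations below $\sigma$ has diameter at most $C\theta^{D}|\sigma|$, and hence lies within distance $C|\sigma|$ of $\sigma$. By \eqref{assouad}, at most $C(|\sigma|/r)^{s}$ of these descendants have diameter in $(r, 2r]$. Summing over dyadic $r$ proves the lemma with $\kappa = \theta^{n-2-s}$.
\end{proof}

A continuous surjection between compact metric spaces is \emph{monotone} if the preimage of every point is connected. The preimage of every connected set is then connected, so compositions of monotone maps are monotone. The hypothesis on $\pi_{1}(N)$ enters the construction only through the following theorem, applied to the compact manifold $\tilde{N}$.

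\begin{thm}[Walsh \cite{walsh, walsh2}]
\label{walsh}
A continuous map from a compact connected PL manifold of dimension at least three to a compact connected polyhedron is homotopic to a monotone surjection if and only if it is surjective on fundamental groups.
\end{thm}

\begin{lemm}
\label{seed}
Given finitely many distinct points $p_{i} \in \tilde{N}$, there is a monotone surjection $\Phi: \Delta \to \tilde{N}$ such that each $\Phi^{-1}(p_{i})$ meets the relative interior of every facet of $\Delta$.
\end{lemm}

\begin{proof}
Theorem \ref{walsh} provides a monotone surjection $\Phi_{0}: S^{n} \to \tilde{N}$. Let $f$ be the affine function on $\Delta$ with values $0, 1, \dots, n$ at the vertices. For $0 < t < n$ the slice $\{f = t\}$ is a convex $(n-1)$-cell. Collapsing the boundary of each slice to a point turns $\Delta$ into the suspension of $S^{n-1}$. The quotient map $P: \Delta \to S^{n}$ is monotone, because its nontrivial fibers are $(n-2)$-spheres and $n \geq 3$.

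If $1 < t < n-1$, the fiber $\partial\Delta \cap \{f = t\}$ meets the relative interior of every facet. Choose distinct $t_{i} \in (1, n-1)$, and a homeomorphism $H$ of $S^{n}$ which takes each point $P(\partial\Delta \cap \{f = t_{i}\})$ into $\Phi_{0}^{-1}(p_{i})$. Then $\Phi = \Phi_{0} \circ H \circ P$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
Choose a finite $\rho$-dense set $\{p_{i}\}_{i \in I} \subset \tilde{N}$ so fine that each $i$ has a set $J(i) \subset I \setminus \{i\}$ of $k+1$ indices with the following property: $d(p_{i}, p_{j}) \leq 2\rho$ for $j \in J(i)$, and the vectors $\exp_{p_{i}}^{-1}p_{j}$ span a simplex containing the closed ball of radius $\rho/(2k)$ about $0$. This is possible because a regular $k$-simplex of circumradius $\rho$ has inradius $\rho/k$. Let $\Phi$ be given by Lemma \ref{seed}.

\medskip
\textbf{Step 1: Clusters of simplices}

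Fix $D$ with $|I|\,C\kappa^{D} \leq \ep$, where $C$ and $\kappa$ come from Lemma \ref{tree}. Call $\sigma \neq \sigma_{0}$ a \emph{head} if its depth in the tree is congruent to $1$ modulo $D$. The \emph{cluster} of a head consists of the head and its descendants fewer than $D$ generations below it. We also regard $\{\sigma_{0}\}$ as a cluster. The clusters partition $\cT$. Each consists of boundedly many simplices of comparable diameters. If the cluster $\fc$ has head $\sigma$, we write $\fc^{+}$ for the cluster containing $\sigma^{+}$.

The cells will be indexed by the pairs $\alpha = (\fc, i)$, where $\fc$ is a cluster and $i \in I$. We let $p_{\alpha}$ be the image of $p_{i}$ in $N$. The root cells are those with $\fc = \{\sigma_{0}\}$, and they have weight $|\sigma_{0}|^{n-2}$. If $\fc$ has head $\sigma$, we put
\[
w_{\alpha} = |\sigma|^{n-2}, \qquad S(\alpha) = \{(\fc^{+}, j) : j \in J(i)\}.
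\]
Then (C3) holds by the choice of $J(i)$, and (C4) by the choice of $D$.

\medskip
\textbf{Step 2: Wires in the model simplex}

The sets $O_{i} = \Phi^{-1}(B_{3\rho}(p_{i})) \cap \operatorname{int}\Delta$ are open, cover $\operatorname{int}\Delta$, and are connected because $\Phi$ is monotone. Choose $\vartheta > 0$ so that $\Phi$ oscillates by at most $\rho$ on sets of diameter $C_{0}\vartheta$, where $C_{0} = C_{0}(n)$ is the constant appearing in Step 5.

Since $n \geq 3$, removing finitely many segments and points does not disconnect an open connected set. We can therefore choose, one after another, pairwise disjoint connected finite polygonal graphs $\Gamma_{i} \subset O_{i}$, each containing a segment, whose union is $\vartheta$-dense in $\Delta$.

Now consider the triples $e = (F, i, j)$, where $F$ is a facet of $\Delta$, $i \in I$ and $j \in J(i) \cup \{i\}$. By Lemma \ref{seed} there are distinct points $z_{e}$ in the relative interior of $F$ with $\Phi(z_{e}) \in B_{\rho}(p_{i})$. A small open half-ball about $z_{e}$ lies in $O_{i} \cap O_{j}$. Choose polygonal arcs
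\[
A_{e} \subset O_{i} \cup \{z_{e}\} \text{ from } z_{e} \text{ to } \Gamma_{i}, \qquad A_{e}' \subset O_{j} \cup \{z_{e}\} \text{ from } z_{e} \text{ to } \Gamma_{j}.
\]
Choosing them one after another, we arrange that the sets $A_{e} \cup A_{e}'$ are pairwise disjoint, that $A_{e}$ meets no graph other than $\Gamma_{i}$, and that $A_{e}'$ meets no graph other than $\Gamma_{j}$.

\medskip
\textbf{Step 3: Wires in $\Omega$}

For $\sigma \in \cT$ put $\Gamma_{\sigma, i} = \sigma \cap \Pi^{-1}(\Gamma_{i})$. If $\sigma \neq \sigma_{0}$, let $F = \Pi(\sigma \cap \sigma^{+})$, and for $e = (F, i, j)$ define the \emph{link}
\[
Y_{\sigma, i, j} = \big(\sigma \cap \Pi^{-1}(A_{e})\big) \cup \big(\sigma^{+} \cap \Pi^{-1}(A_{e}')\big).
\]
This is an arc joining $\Gamma_{\sigma, i}$ to $\Gamma_{\sigma^{+}, j}$. Each facet of the triangulation corresponds to at most one edge of the tree. Hence two of these graphs and links intersect only when one is a link and the other is one of the two graphs that it joins.

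We fix $h \leq \min(h_{0}, \vartheta)$ so small that no cube of $\cW_{h}$ meets two of these sets unless they intersect. Within one simplex this is possible because there are only finitely many model pieces. Across simplices it is possible because the model pieces meet $\partial\Delta$ only at the distinct points $z_{e}$, which lie in the interiors of facets.

For $\alpha = (\fc, i)$, let $\Gamma_{\alpha}$ be the union of the graphs $\Gamma_{\sigma, i}$ with $\sigma \in \fc$ and the links $Y_{\sigma, i, i}$ with $\sigma, \sigma^{+} \in \fc$. The sets $\Gamma_{\alpha}$ are connected and pairwise disjoint.

\medskip
\textbf{Step 4: Labelling the cubes}

First give the label $\alpha$ to every cube of $\cW_{h}$ that meets $\Gamma_{\alpha}$.

Next let $\alpha = (\fc, i)$, where $\fc$ has head $\sigma$, and let $\beta = (\fc^{+}, j) \in S(\alpha)$. The cubes meeting $Y_{\sigma, i, j}$ form a connected family. This family contains cubes labelled $\alpha$, cubes labelled $\beta$, and no other labelled cubes. Take a shortest chain in it from a cube labelled $\alpha$ to a cube labelled $\beta$, and give its intermediate cubes the label $\alpha$. Different links involve disjoint families, so there is no conflict. Now $\alpha$ is adjacent to every $\beta \in S(\alpha)$.

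Finally, label the remaining cubes in order of their chain distance to the cubes labelled so far. A cube at distance $l$ receives the label of an adjacent cube at distance $l-1$. The cubes with label $\alpha$ form the cell $\alpha$, which is connected by construction.

\medskip
\textbf{Step 5: Verification of (C1), (C2) and (C5)}

Every point of a simplex $\sigma$ is joined to some $\Gamma_{\sigma, i}$ by a segment in $\sigma$ of length at most $C(n)\vartheta|\sigma|$. This segment meets at most $C(n)\vartheta/h$ cubes. So the distances $l$ in Step 4 are at most $C(n)\vartheta/h$. Since clusters consist of boundedly many simplices of comparable diameters, the bounds in (C1) follow. Each root cell contains a cube meeting $\sigma_{0}$, and such a cube is disjoint from $\overline{B}$.

The map $\Pi$ oscillates by at most $C(n)h$ on each cube. Hence for $\alpha = (\fc, i)$ and $x \in X_{\alpha}$ there is a point $x'$, on $\Gamma_{\alpha}$ or on one of the links used for $\alpha$ in Step 4, with $|\Pi(x) - \Pi(x')| \leq C_{0}(n)\vartheta$. Since $\Phi(\Pi(x')) \in B_{5\rho}(p_{i})$, we get $d(\Phi \circ \Pi, p_{i}) \leq 6\rho$ on $X_{\alpha}$. This gives (C2).

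Every point of $K$ is a limit of simplices $\sigma$ with $|\sigma| \to 0$. If $\sigma \in \fc$, all the cells $(\fc, i)$, $i \in I$, meet $\sigma$, and by (C1) their diameters are bounded by a fixed multiple of $|\sigma|$. Their points $p_{\alpha}$ are $\rho$-dense in $N$. This gives (C5).
\end{proof}

\section{A family of metrics and a constrained problem}

In this section we attach a family of coefficients $a_{t}$ to the cell decomposition, and we minimize the corresponding energies under convex constraints. We begin by fixing the order in which constants are chosen.

First we choose $R > 0$ small, depending only on $n$ and $N$. In particular, $10R$ is less than the diameter and the convexity radius of $N$, and
\begin{equation}
\label{hessian}
|\xi|^{2} \leq \Hess d(\cdot, q)^{2}(\xi, \xi) \leq 3|\xi|^{2} \quad \text{on } B_{3R}(q), \text{ for all } q \in N.
\end{equation}
Then we choose $\rho$, $r$ and $\ep$ so that $\rho/R$, $r/\rho$ and $\ep$ are small, again depending only on $n$ and $N$, and we apply Proposition \ref{cells}. Two parameters remain: a small number $\tau \in (0, 1/100)$, and a number $M$ which is large depending on $\tau$. We put
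\[
\lambda = \tau^{-3/2}, \qquad 2^{*} = \frac{2n}{n-2}.
\]
In Sections 3 and 4, $C$ denotes constants that depend only on $n$ and $N$, and not on the choices just made. Constants $C_{*}$ may depend also on $R, \rho, r, \ep$ and the cell decomposition, but not on $\tau$, $M$, the parameter $t$ below, or the cell under consideration. Integrals without a specified domain are over $\TT$, and $cQ$ is the dilate of a cube $Q$ by the factor $c$ about its center.

\medskip
\textbf{Cores.} For $Q \in \cW_{h}$ let $Q^{\tau}$ be the interior of $(1-2\tau)Q$. If $Q$ and $Q'$ are adjacent, then $F = Q \cap Q'$ is a facet of one of them. Let $G_{F}$ be the open axis-parallel $n$-cube with the same center as $F$ and a quarter of its side length. The cubes $2G_{F}$ are pairwise disjoint, and $2G_{F} \subset Q \cup Q'$.

The \emph{core} $V_{\alpha} \subset X_{\alpha}$ of a cell $\alpha$ is the union of the cubes $Q^{\tau}$ with $Q \in \alpha$ and the cubes $G_{Q \cap Q'}$ with $Q, Q' \in \alpha$ adjacent. Let $V = \bigcup_{\alpha}V_{\alpha}$. In each cell fix a cube $Q_{\alpha}$, disjoint from $\overline{B}$ if $\alpha \in \cC_{0}$, and put $D_{\alpha} = \frac{1}{4}Q_{\alpha}$. We write $\varphi_{\alpha}$ for the mean of a function $\varphi$ over $D_{\alpha}$.

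The core is a connected union of boundedly many cubes of comparable size, whose overlaps do not degenerate as $\tau \to 0$. Applying the Sobolev--Poincar\'e and trace inequalities on each of them, we get for every $Q \in \alpha$
\begin{equation}
\label{poincare}
\Big(\fint_{V_{\alpha}}|\varphi - \varphi_{\alpha}|^{2^{*}}\Big)^{2/2^{*}} + \fint_{\partial Q^{\tau}}|\varphi - \varphi_{\alpha}|^{2} \leq \frac{C_{*}}{w_{\alpha}}\int_{V_{\alpha}}|\nabla\varphi|^{2}.
\end{equation}

\medskip
\textbf{Springs.} For $\alpha \notin \cC_{0}$ and $\beta \in S(\alpha)$, fix adjacent cubes $Q \in \alpha$ and $Q' \in \beta$, and put
\[
G_{\alpha\beta} = G_{Q \cap Q'}, \qquad Z_{\alpha\beta} = G_{\alpha\beta} \setminus V.
\]
We call $Z_{\alpha\beta}$ a \emph{spring}, attached to $\alpha$ and $\beta$. By (C4) we never have both $\beta \in S(\alpha)$ and $\alpha \in S(\beta)$, so the springs are disjoint. The spring $Z_{\alpha\beta}$ is a slab of thickness $\theta_{\alpha\beta} = \tau(\ell(Q) + \ell(Q'))$ between two congruent $(n-1)$-cubes $\Sigma^{-}_{\alpha\beta} \subset \partial Q^{\tau}$ and $\Sigma^{+}_{\alpha\beta} \subset \partial (Q')^{\tau}$. Define $\mu_{\alpha\beta}$ by
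\begin{equation}
\label{conductance}
\mu_{\alpha\beta}\,\frac{\cH^{n-1}(\Sigma^{\pm}_{\alpha\beta})}{\theta_{\alpha\beta}} = \lambda w_{\alpha}.
\end{equation}
Then $\mu_{\alpha\beta} \leq C_{*}\lambda\tau = C_{*}\tau^{-1/2}$.

\medskip
\textbf{Coefficients.} A \emph{tuning} is a family $t = (t_{\alpha\beta})$, indexed by $\alpha \notin \cC_{0}$ and $\beta \in S(\alpha)$, with $t_{\alpha\beta} \geq 0$ and $\sum_{\beta \in S(\alpha)}t_{\alpha\beta} = 1$. For each tuning we set
\begin{equation}
\label{coefficient}
a_{t} = 1 + M\sum_{\alpha}\mathbf{1}_{V_{\alpha}} + \sum_{\alpha, \beta}t_{\alpha\beta}\mu_{\alpha\beta}\mathbf{1}_{G_{\alpha\beta}} + b_{t}.
\end{equation}
The term $b_{t} \geq 0$ serves only to make $a_{t}$ smooth on $\Omega$. It is the change caused by replacing each indicator $\mathbf{1}_{E}$ in \eqref{coefficient} by a smooth function, independent of $t$, which lies between $\mathbf{1}_{E}$ and $1$ and is supported in a thin neighborhood of $E$. Given $\tau$ and $M$, we take these neighborhoods so thin that they have bounded overlap and that, for all $Q \in \cW_{h}$ and all $t$,
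\begin{equation}
\label{smallb}
\Big(\fint_{Q}b_{t}^{\,n}\Big)^{1/n} \leq \tau^{2}, \qquad a_{t} = 1 + M \text{ on } \tfrac{1}{2}Q.
\end{equation}
Thus $1 \leq a_{t} \leq \Lambda$ on $\TT$, with $\Lambda$ independent of $t$. We often write $a$ and $b$ for $a_{t}$ and $b_{t}$.

\medskip
\textbf{Cut-off functions.} Let
\[
\eta_{\alpha}(x) = \max_{Q \in \alpha}\Big(1 - \frac{4\dist(x, Q)}{\tau\ell(Q)}\Big)_{+}.
\]
This function equals $1$ on $X_{\alpha}$. It vanishes on the cores of the other cells, on the cubes that do not meet $X_{\alpha}$, and on the springs not attached to $\alpha$. In particular the supports have overlap at most $C$. Moreover $\nabla\eta_{\alpha} = 0$ on $V$, and $|\nabla\eta_{\alpha}| \leq C(\tau\ell(Q))^{-1}$ on each cube $Q$. Since $|Q \setminus V| \leq C\tau|Q|$, it follows that
\begin{equation}
\label{cutoff}
\int(1 + b)|\nabla\eta_{\alpha}|^{2} \leq C_{*}\tau^{-1}w_{\alpha}, \qquad \int a|\nabla\eta_{\alpha}|^{2} \leq C_{*}\lambda w_{\alpha}.
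\end{equation}

The point of the next lemma is that its constant does not depend on $R$ or on the cell decomposition.

\begin{lemm}
\label{linearhardy}
If $\tau$ is small enough and $M$ is large enough depending on $\tau$, then for every tuning and every bounded $\varphi \in W^{1,2}(\TT)$ vanishing on $\bigcup_{\alpha \in \cC_{0}}D_{\alpha}$,
\[
\sum_{\alpha}\int a|\nabla(\eta_{\alpha}\varphi)|^{2} \leq C\int a|\nabla\varphi|^{2}.
\]
\end{lemm}

\begin{proof}
Put $I_{\alpha} = \int_{X_{\alpha}}a|\nabla\varphi|^{2}$, $I = \sum_{\alpha}I_{\alpha}$ and $H = \sum_{\alpha}w_{\alpha}\varphi_{\alpha}^{2}$. The sum $H$ is finite by \eqref{summable} and (C1). Since $a \geq M$ on $V$, the right side of \eqref{poincare} is at most $C_{*}I_{\alpha}/(Mw_{\alpha})$.

We first bound $H$. Integrating across a spring and using \eqref{conductance}, we have
\[
\lambda t_{\alpha\beta}w_{\alpha}\Big(\fint_{\Sigma^{-}_{\alpha\beta}}\varphi - \fint_{\Sigma^{+}_{\alpha\beta}}\varphi\Big)^{2} \leq \int_{Z_{\alpha\beta}}a|\nabla\varphi|^{2}.
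\]
By \eqref{poincare} we may replace the two means by $\varphi_{\alpha}$ and $\varphi_{\beta}$, with a small error. At most $C_{*}$ springs are attached to each cell, and adjacent cells have comparable weights. So for large $M$,
\[
\lambda\sum_{\alpha, \beta}t_{\alpha\beta}w_{\alpha}(\varphi_{\alpha} - \varphi_{\beta})^{2} \leq 3I + C_{*}\frac{\lambda}{M}I \leq 4I.
\]
For root cells $\varphi_{\alpha} = 0$. For the other cells, $\varphi_{\alpha}^{2} \leq 2\sum_{\beta}t_{\alpha\beta}\big((\varphi_{\alpha} - \varphi_{\beta})^{2} + \varphi_{\beta}^{2}\big)$. Multiplying by $\lambda w_{\alpha}$, summing, and using (C4), we get $\lambda H \leq 8I + 2\ep\lambda H$. As $\ep \leq 1/4$,
\begin{equation}
\label{discretehardy}
\lambda H \leq 16I.
\end{equation}

By the properties of $\eta_{\alpha}$, it suffices to prove that
\begin{equation}
\label{walls}
\sum_{Q}(\tau\ell(Q))^{-2}\int_{Q \setminus V}a\varphi^{2} \leq CI.
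\end{equation}
Outside $V$ the coefficient $a$ is the sum of $1$, $b$ and the spring terms, which we treat in turn. Let $Q \in \alpha$ and $\ell = \ell(Q)$. Integration along rays from the center of $Q$, followed by \eqref{poincare}, gives
\begin{align*}
(\tau\ell)^{-2}\int_{Q \setminus Q^{\tau}}\varphi^{2} &\leq C\int_{Q}|\nabla\varphi|^{2} + \frac{C}{\tau\ell}\int_{\partial Q^{\tau}}\varphi^{2}\\
&\leq C\int_{Q}|\nabla\varphi|^{2} + \frac{C_{*}}{\tau}\Big(w_{\alpha}\varphi_{\alpha}^{2} + \frac{I_{\alpha}}{M}\Big).
\end{align*}
By \eqref{smallb}, the H\"older and Sobolev inequalities on $Q$, and \eqref{poincare},
\begin{align*}
(\tau\ell)^{-2}\int_{Q}b\varphi^{2} &\leq C\int_{Q}|\nabla\varphi|^{2} + \frac{C}{\ell^{2}}\int_{Q^{\tau}}\varphi^{2}\\
&\leq C\int_{Q}|\nabla\varphi|^{2} + C_{*}\Big(w_{\alpha}\varphi_{\alpha}^{2} + \frac{I_{\alpha}}{M}\Big).
\end{align*}
On a spring, $\tau\ell$ is comparable to $\theta_{\alpha\beta}$, and integration across the spring gives
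\begin{align*}
\frac{t_{\alpha\beta}\mu_{\alpha\beta}}{\theta_{\alpha\beta}^{2}}\int_{Z_{\alpha\beta}}\varphi^{2} &\leq 2\int_{Z_{\alpha\beta}}a|\nabla\varphi|^{2} + 2\lambda t_{\alpha\beta}w_{\alpha}\fint_{\Sigma^{-}_{\alpha\beta}}\varphi^{2}\\
&\leq 2\int_{Z_{\alpha\beta}}a|\nabla\varphi|^{2} + 4\lambda t_{\alpha\beta}w_{\alpha}\varphi_{\alpha}^{2} + C_{*}\frac{\lambda}{M}I_{\alpha}.
\end{align*}
Adding these estimates, we bound the left side of \eqref{walls} by
\[
CI + (C\lambda + C_{*}\tau^{-1})H + C_{*}\frac{\lambda}{M}I.
\]
For small $\tau$ we have $C_{*}\tau^{-1} \leq \lambda$, and for large $M$ we have $C_{*}\lambda \leq M$. Now \eqref{discretehardy} yields \eqref{walls}.
\end{proof}

From now on $\tau$ and $M$ are as in Lemma \ref{linearhardy}. Put $r_{\alpha} = r$ for $\alpha \notin \cC_{0}$ and $r_{\alpha} = 0$ for $\alpha \in \cC_{0}$. Let $\cK$ be the set of $u \in W^{1,2}(\TT; N)$ such that, for every cell $\alpha$,
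\begin{align}
d(u, p_{\alpha}) &\leq R \quad \text{a.e. on } X_{\alpha}, \label{loose}\\
d(u, p_{\alpha}) &\leq r_{\alpha} \quad \text{a.e. on } D_{\alpha}. \label{tight}
\end{align}
This set is weakly closed. To see that it is nonempty, let $\pi$ be the nearest-point projection onto $N$ and consider $\pi\big(\sum\eta_{\alpha}p_{\alpha}/\sum\eta_{\alpha}\big)$. This map equals $p_{\alpha}$ on $V_{\alpha}$, and by (C2) it is within $C\rho \leq R$ of $p_{\alpha}$ on $X_{\alpha}$. It has finite energy on $\Omega$ by \eqref{cutoff} and \eqref{summable}. It belongs to $W^{1,2}(\TT; N)$ because $\cH^{n-1}(K) = 0$.

Hence, for each tuning $t$, the energy $E_{t}(u) = \int a_{t}|\nabla u|^{2}$ has a minimizer in $\cK$.

\begin{lemm}
\label{variation}
Let $u$ minimize $E_{t}$ in $\cK$. Let $q \in N$ and $f = \chi(d(\cdot, q)^{2})$, with $\chi$ smooth and nondecreasing. Let $\psi \in W^{1,2}(\TT)$ be bounded and nonnegative, and suppose $d(q, p_{\beta}) \leq R$ for every cell $\beta$ on which $\psi$ does not vanish a.e. If the maps
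\[
u_{s} = \exp_{u}\big(-s\psi\grad f(u)\big)
\]
satisfy \eqref{tight} for all small $s > 0$, then
\begin{equation}
\label{vi}
\int a\,\nabla(f \circ u)\cdot\nabla\psi + \int a\psi\sum_{i}\Hess f(\partial_{i}u, \partial_{i}u) \leq 0.
\end{equation}
The condition \eqref{tight} holds on $D_{\beta}$ if $\psi\grad f(u) = 0$ there, or if $d(q, p_{\beta}) \leq r_{\beta}$.
\end{lemm}

\begin{proof}
For small $s$, the point $u_{s}(x)$ equals $u(x)$ or lies on the short geodesic from $u(x)$ to $q$. It therefore stays in any convex ball containing these two points. This proves the last assertion, and shows that $u_{s}$ satisfies \eqref{loose}. So $u_{s} \in \cK$, and \eqref{vi} is the inequality $\frac{d}{ds}\big|_{s = 0}E_{t}(u_{s}) \geq 0$.
\end{proof}

\begin{lemm}
\label{hardy}
Let $u$ minimize $E_{t}$ in $\cK$. Then
\begin{equation}
\label{localenergy}
\int_{X_{\alpha}}a|\nabla u|^{2} \leq C_{*}\lambda w_{\alpha} \quad \text{for every cell } \alpha,
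\end{equation}
and for every $\varphi$ as in Lemma \ref{linearhardy},
\begin{equation}
\label{hardyineq}
\int a|\nabla u|^{2}\varphi^{2} \leq CR^{2}\int a|\nabla\varphi|^{2}.
\end{equation}
\end{lemm}

\begin{proof}
Let $\varphi \in W^{1,2}(\TT)$ be any bounded function. By (C2), Lemma \ref{variation} applies with $f = d(\cdot, p_{\alpha})^{2}$ and $\psi = (\eta_{\alpha}\varphi)^{2}$. Where $\eta_{\alpha} \neq 0$ we have $|\grad f(u)| \leq 4R$. So \eqref{hessian} and the Cauchy--Schwarz inequality give
\[
\int_{X_{\alpha}}a|\nabla u|^{2}\varphi^{2} \leq \int a|\nabla u|^{2}(\eta_{\alpha}\varphi)^{2} \leq 64R^{2}\int a|\nabla(\eta_{\alpha}\varphi)|^{2}.
\]
Taking $\varphi = 1$ and using \eqref{cutoff} proves \eqref{localenergy}. Summing over $\alpha$ and using Lemma \ref{linearhardy} proves \eqref{hardyineq}.
\end{proof}

\begin{prop}
\label{unique}
For each tuning $t$, the minimizer $u^{t}$ of $E_{t}$ in $\cK$ is unique. The map $t \mapsto u^{t}$ is continuous from the product topology to $L^{2}(\TT; \RR^{m})$.
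\end{prop}

\begin{proof}
Let $u$ and $v$ be minimizers. Then $\varphi = d(u, v) \leq 2R$ is admissible in \eqref{hardyineq}. Let $s \mapsto u_{s}(x)$, $0 \leq s \leq 1$, be the short geodesic from $u(x)$ to $v(x)$. By convexity, $u_{s} \in \cK$. For a.e.\ $x$, the field $J(s) = \partial_{i}u_{s}(x)$ is a Jacobi field along this geodesic, so that
\[
\partial_{s}^{2}|J|^{2} \geq 2|J'|^{2} - C\varphi^{2}|J|^{2}, \qquad |J|^{2} \leq C\big(|\partial_{i}u|^{2} + |\partial_{i}v|^{2}\big).
\]
The first variation of length gives $|J'| \geq |\partial_{i}\varphi|$. Applying \eqref{hardyineq} to both $u$ and $v$, we obtain
\[
\frac{d^{2}}{ds^{2}}E_{t}(u_{s}) \geq (2 - CR^{2})\int a|\nabla\varphi|^{2} \geq \int a|\nabla\varphi|^{2},
\]
because $R$ is small. Both endpoints are minimizers, so $\varphi$ is constant. It vanishes on $D_{\alpha}$ for $\alpha \in \cC_{0}$, and hence $u = v$.

If $t_{j} \to t$, then $a_{t_{j}} \to a_{t}$ pointwise and boundedly. The maps $u^{t_{j}}$ are bounded in $W^{1,2}$. By lower semicontinuity, every weak subsequential limit minimizes $E_{t}$ in $\cK$, and so equals $u^{t}$.
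\end{proof}

\section{Minimizers with prescribed singular set}

In this section we prove Theorem \ref{existence}. The idea is to choose the tuning so that the springs of each cell pull against its displacement from $p_{\alpha}$. Let
\[
\cX = \prod_{\alpha \notin \cC_{0}}\{\xi_{\alpha} \in T_{p_{\alpha}}N : |\xi_{\alpha}| \leq r\},
\]
a compact convex set in the product topology. By (C3), each $\xi \in \cX$ determines a unique tuning $t = t(\xi)$, continuous in $\xi$, such that
\begin{equation}
\label{feedback}
\sum_{\beta \in S(\alpha)}t_{\alpha\beta}v_{\alpha\beta} = -\frac{\rho}{2kr}\,\xi_{\alpha} \quad \text{for all } \alpha \notin \cC_{0}.
\end{equation}
By \eqref{tight} and Proposition \ref{unique},
\[
\xi \mapsto \Big(\fint_{D_{\alpha}}\exp_{p_{\alpha}}^{-1}u^{t(\xi)}\Big)_{\alpha \notin \cC_{0}}
\]
is a continuous map of $\cX$ into itself. The Schauder--Tychonoff theorem provides a fixed point $\xi$. For the rest of the section we put $t = t(\xi)$, $a = a_{t}$ and $u = u^{t}$.

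\begin{prop}
\label{inactive}
If $\tau$ is small enough and $M$ is large enough depending on $\tau$, then
\[
d(u, p_{\alpha}) \leq \tfrac{1}{2}R \text{ a.e. on } X_{\alpha}, \qquad d(u, p_{\alpha}) \leq \tfrac{3}{4}r \text{ a.e. on } D_{\alpha}
\]
for every cell $\alpha$.
\end{prop}

\begin{proof}
Let $z_{\alpha} = \exp_{p_{\alpha}}\xi_{\alpha}$ for $\alpha \notin \cC_{0}$, and $z_{\alpha} = p_{\alpha}$ for $\alpha \in \cC_{0}$. Put $\omega = (\lambda/M)^{1/2}$. For fixed $\tau$, this tends to zero as $M \to \infty$.

\medskip
\textbf{Step 1: The map is almost constant on each core}

Apply \eqref{poincare} to the components of $\exp_{p_{\alpha}}^{-1}u$, whose mean over $D_{\alpha}$ is $\exp_{p_{\alpha}}^{-1}z_{\alpha}$. Using \eqref{localenergy} and $a \geq M$ on $V_{\alpha}$, we get
\begin{equation}
\label{almostconstant}
\Big(\fint_{V_{\alpha}}d(u, z_{\alpha})^{2^{*}}\Big)^{1/2^{*}} + \fint_{\partial Q^{\tau}}d(u, z_{\alpha}) \leq C_{*}\omega \quad \text{for } Q \in \alpha.
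\end{equation}
On $\frac{1}{2}Q_{\alpha}$ the coefficient $a$ is constant. Since $d(z_{\alpha}, p_{\alpha}) \leq r_{\alpha}$, Lemma \ref{variation} shows that $d(u, z_{\alpha})^{2}$ is subharmonic there. By the mean value inequality,
\begin{equation}
\label{pin}
d(u, z_{\alpha}) \leq C_{*}\omega \quad \text{a.e. on } D_{\alpha}.
\end{equation}

\medskip
\textbf{Step 2: The estimate on $D_{\alpha}$}

By \eqref{pin} it suffices to show that $|\xi_{\alpha}| < r/2$ for $\alpha \notin \cC_{0}$. Suppose instead that $|\xi_{\alpha}| \geq r/2$, and set
\[
\nu = \frac{\xi_{\alpha}}{|\xi_{\alpha}|}, \qquad q = \exp_{p_{\alpha}}\big(-\tfrac{1}{2}R\nu\big), \qquad f = \frac{1}{R}\,d(\cdot, q)^{2}.
\]
Then $\grad f(p_{\alpha}) = \nu$. On $B_{2R}(q)$ we have $|\grad f| \leq 4$ and $0 \leq \Hess f \leq 3/R$.

We use as test function a modification $\zeta$ of $\eta_{\alpha}$ which is affine on each spring attached to $\alpha$. To define it, let $G_{F}$ be the cube containing such a spring. On $2G_{F}$ let $l$ be the continuous function of the coordinate normal to $F$ which equals $1$ on $V_{\alpha}$, equals $0$ on the other core, and is affine in between. There we replace $\eta_{\alpha}$ by $(1 - \phi)\eta_{\alpha} + \phi l$, where $\phi$ is a standard cut-off function supported in $2G_{F}$ and equal to $1$ on $G_{F}$. The resulting $\zeta$ agrees with $\eta_{\alpha}$ on $V$, is supported in the cubes meeting $X_{\alpha}$, and satisfies \eqref{cutoff}.

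We check that Lemma \ref{variation} applies with $\psi = \zeta$. By (C2), $d(q, p_{\beta}) \leq R$ whenever $\beta$ touches $\alpha$. Also $\zeta = 0$ on $D_{\beta}$ for $\beta \neq \alpha$. The geodesic from $z_{\alpha}$ to $q$, parametrized on $[0, 1]$, passes through $p_{\alpha}$ at a time $s_{0} > 0$. By \eqref{pin}, for a.e.\ $x \in D_{\alpha}$ the geodesic from $u(x)$ to $q$ is within $C_{*}\omega < r$ of $p_{\alpha}$ at time $s_{0}$. By convexity it stays in $\overline{B}_{r}(p_{\alpha})$ up to that time. So \eqref{tight} is preserved, and \eqref{vi} gives
\begin{equation}
\label{force}
\int a\,\nabla(f \circ u)\cdot\nabla\zeta \leq 0.
\end{equation}

We evaluate the left side using \eqref{coefficient} and $\nabla\zeta = 0$ on $V$. By \eqref{cutoff} and \eqref{localenergy}, the term $1 + b$ contributes at most
\[
C_{*}(\lambda\tau^{-1})^{1/2}w_{\alpha} = C_{*}\tau^{1/4}\lambda w_{\alpha}
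\]
in absolute value. By \eqref{conductance} and \eqref{almostconstant}, a spring $Z_{\alpha\beta}$ with $\beta \in S(\alpha)$ contributes
\[
\lambda t_{\alpha\beta}w_{\alpha}\Big(\fint_{\Sigma^{-}_{\alpha\beta}}f(u) - \fint_{\Sigma^{+}_{\alpha\beta}}f(u)\Big) \geq \lambda t_{\alpha\beta}w_{\alpha}\big(f(z_{\alpha}) - f(z_{\beta}) - C_{*}\omega\big).
\]
In the same way, and by (C2), a spring $Z_{\gamma\alpha}$ with $\alpha \in S(\gamma)$ contributes at most $\lambda w_{\gamma}(C\rho + C_{*}\omega)$ in absolute value. By (C4), the weights $w_{\gamma}$ of these springs sum to at most $\ep w_{\alpha}$. Dividing \eqref{force} by $\lambda w_{\alpha}$, we find
\begin{equation}
\label{balance}
\sum_{\beta \in S(\alpha)}t_{\alpha\beta}\big(f(z_{\alpha}) - f(z_{\beta})\big) \leq C\ep\rho + C_{*}(\tau^{1/4} + \omega).
\end{equation}

On the other hand, Taylor's formula at $p_{\alpha}$ gives
\[
f(z_{\alpha}) - f(z_{\beta}) \geq -\langle\nu, v_{\alpha\beta}\rangle - Cr - C\rho^{2}/R,
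\]
and \eqref{feedback} gives $-\sum_{\beta}t_{\alpha\beta}\langle\nu, v_{\alpha\beta}\rangle \geq \rho/(4k)$. Together with \eqref{balance}, this yields
\[
\frac{1}{4k} \leq C\Big(\ep + \frac{r}{\rho} + \frac{\rho}{R}\Big) + C_{*}(\tau^{1/4} + \omega).
\]
The first term on the right is less than $1/(8k)$ by the choice of $\rho$, $r$ and $\ep$. So is the second, once $\tau$ is small and $M$ is large. This is a contradiction.

\medskip
\textbf{Step 3: The estimate on $X_{\alpha}$}

Fix $Q \in \alpha$ and rescale so that $\ell(Q) = 1$. The interior $U$ of $2Q$ is covered by cubes touching $Q$. Fix a smooth convex function $\chi$ on $[0, \infty)$ which vanishes on $[0, R^{2}/16]$ and is positive beyond, and put
\[
W = \chi\big(d(u, p_{\alpha})^{2}\big).
\]
If $\beta$ touches $\alpha$, then $d(u, p_{\alpha}) \leq r + 12\rho < R/4$ on $D_{\beta}$. So Lemma \ref{variation} shows that $\operatorname{div}(a\nabla W) \geq 0$ weakly in $U$.

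We need a local maximum principle whose constant is independent of $\tau$ and $M$. Let $p = 2(n-1)/(n-2) > 2$. We claim that
\begin{equation}
\label{sobolev}
\Big(\int_{U}a|\varphi|^{p}\Big)^{2/p} \leq C\int_{U}a\big(|\nabla\varphi|^{2} + \varphi^{2}\big) \quad \text{for all } \varphi \in W^{1,2}_{0}(U).
\end{equation}
The part $1 + b$ of $a$ is handled by \eqref{smallb} and the H\"older and Sobolev inequalities, since $pn/(n-1) = 2^{*}$. The rest of $a$ is bounded on $U$ by a sum of at most $C$ terms $c\mathbf{1}_{G}$. Here $G$ is a cube of side comparable to $1$, and $c \geq 0$ is a constant with $a \geq 1 + c$ on $G$. Extend $\varphi$ by zero. The Sobolev inequality on $G$ and the bound $c^{2/p} \leq 1 + c$ give
\[
\Big(c\int_{G}|\varphi|^{p}\Big)^{2/p} \leq C(1 + c)\int_{G}\big(|\nabla\varphi|^{2} + \varphi^{2}\big) \leq C\int_{U}a\big(|\nabla\varphi|^{2} + \varphi^{2}\big).
\]
This proves \eqref{sobolev}.

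Since $a$ is scalar, the Caccioppoli inequality $\int a|\nabla(\phi W^{\gamma})|^{2} \leq C\int a|\nabla\phi|^{2}W^{2\gamma}$ holds with an absolute constant for all $\gamma \geq 1$ and $\phi \in C_{c}^{\infty}(U)$. Moser's iteration with respect to the measure $a\,dx$ uses only this and \eqref{sobolev}. It gives
\begin{equation}
\label{moser}
\operatorname*{ess\,sup}_{Q}W^{2} \leq C\int_{U}aW^{2}.
\end{equation}

We estimate the right side. The term $b$ contributes at most $C_{*}\tau^{2}$. The set $U \setminus V$ has measure at most $C\tau$, and $a - b \leq C_{*}\tau^{-1/2}$ there. On a core $V_{\beta}$ meeting $U$ we have $a - b \leq 2M$ for large $M$, and $W = 0$ unless $d(u, z_{\beta}) \geq R/8$. By \eqref{almostconstant} this happens on a subset of $V_{\beta}$ of measure at most $C_{*}\omega^{2^{*}}$. Hence
\[
\int_{U}aW^{2} \leq C_{*}\tau^{1/2} + C_{*}M\Big(\frac{\lambda}{M}\Big)^{n/(n-2)}.
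\]
Taking $\tau$ small and then $M$ large, we conclude from \eqref{moser} that $W < \chi(R^{2}/4)$ a.e.\ on $Q$. That is, $d(u, p_{\alpha}) < R/2$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Fix $\tau$ and $M$ as in Proposition \ref{inactive}. Let $\varphi \in W^{1,2}_{0}(B; \RR^{m})$ be bounded, and extend it by zero. The sets $D_{\alpha}$ with $\alpha \in \cC_{0}$ lie outside $\overline{B}$, and by Proposition \ref{inactive} all the other constraints hold with a uniform margin. Hence $\pi(u + s\varphi) \in \cK$ for all small $s$ of either sign. Differentiating the energy at $s = 0$ shows that $u$ is weakly harmonic on all of $B$, including across $K$:
\begin{equation}
\label{harmonic}
\int_{B}a\,\nabla u\cdot\nabla\varphi = -\int_{B}a\,\varphi\cdot\sum_{i}\mathrm{II}_{u}(\partial_{i}u, \partial_{i}u),
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $N$.

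Let $v \in W^{1,2}(B; N)$ have the same trace as $u$, and take $\varphi = v - u$. Since $N$ is compact, the component of $v - u$ normal to $N$ at $u$ has length at most $C|v - u|^{2}$. We use \eqref{harmonic}, and then \eqref{hardyineq} for each component of $\varphi$, to get
\begin{align*}
\int_{B}a|\nabla v|^{2} - \int_{B}a|\nabla u|^{2} &= \int_{B}a|\nabla\varphi|^{2} + 2\int_{B}a\,\nabla u\cdot\nabla\varphi\\
&\geq \int_{B}a|\nabla\varphi|^{2} - C\int_{B}a|\nabla u|^{2}|\varphi|^{2} \geq (1 - CR^{2})\int_{B}a|\nabla\varphi|^{2}.
\end{align*}
Since $R$ is small, this proves \eqref{gap}.

On $B \setminus K$ the metric $a^{2/(n-2)}\delta_{ij}$ is smooth. By Proposition \ref{inactive} and (C2), $u$ maps a neighborhood of each point of $B \setminus K$ into a geodesic ball of radius $R$. A weakly harmonic map into a sufficiently small geodesic ball is smooth \cite{hkw}, so $u$ is smooth on $B \setminus K$. Finally, by (C5) and Proposition \ref{inactive}, $u$ oscillates by at least $\frac{1}{2}\diam N - R > 0$ in every neighborhood of every point of $K \cap B$. This completes the proof.
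\end{proof}

\section{Upper bound for the Assouad dimension}

In this section we prove Theorem \ref{upper} and deduce the remaining results of the introduction. We write $B_{r}(S)$ for the open $r$-neighborhood of a set $S$.

\begin{lemm}
\label{packing}
For every $\eta > 0$ there is $r_{0} = r_{0}(n, N, \Lambda, E_{0}, \eta) > 0$ with the following property. If $u \in \fM_{\Lambda}$, $E^{0}(u, B) \leq E_{0}$ and $r \leq r_{0}$, then every $2r$-separated subset of $\sing u \cap \overline{B}_{1/2}$ has at most $\eta r^{2-n}$ points.
\end{lemm}

\begin{proof}
Otherwise there are counterexamples $u_{j}$ with $r_{j} \to 0$. Let $S_{j} = \sing u_{j} \cap \overline{B}_{1/2}$. By Theorem \ref{shi},
\begin{equation}
\label{concentration}
E^{0}(u_{j}, B_{r_{j}}(S_{j})) \geq \ep_{0}\eta.
\end{equation}
Passing to a subsequence, we may assume that Theorem \ref{compactness} holds with limit $u$, and that $S_{j}$ converges to a compact set $S$ in Hausdorff distance.

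Let $r < 1/8$. By Theorem \ref{shi}, a $2r$-separated subset of $S_{j}$ has at most $E_{0}\ep_{0}^{-1}r^{2-n}$ points, so $|B_{r}(S_{j})| \leq Cr^{2}$. Since $S \subset B_{r}(S_{j})$ for large $j$ and $r$ is arbitrary, $|S| = 0$.

Now let $\{y_{i}\}$ be a maximal $r$-separated subset of $S$. The finitely many balls $B_{2r}(y_{i})$ have overlap at most $C(n)$, and they cover $B_{r_{j}}(S_{j})$ for large $j$. By \eqref{concentration}, \eqref{ellipticity} and Theorem \ref{compactness},
\[
\ep_{0}\eta \leq \Lambda^{2}\sum_{i}E^{0}(u, B_{2r}(y_{i})) \leq C(n)\Lambda^{2}E^{0}(u, B_{2r}(S)).
\]
The right side tends to zero with $r$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Lemma \ref{packing} with $\eta = \frac{1}{2}4^{2-n}$, and let $\theta = 4\min(r_{0}, 1/8)$. Define $s < n-2$ by $\theta^{-s} = \frac{1}{2}\theta^{2-n}$.

Suppose $B_{4\varrho}(y) \subset B$. By \eqref{morrey}, the map $u(y + 2\varrho\,\cdot)$ satisfies the hypotheses of the lemma. Hence $\sing u \cap B_{\varrho}(y)$ is covered by at most $\theta^{-s}$ balls $B_{\theta\varrho}(y')$ with $|y' - y| \leq \varrho$. These balls satisfy $B_{4\theta\varrho}(y') \subset B$, so we can iterate. For every $j$, the set $\sing u \cap B_{\varrho}(y)$ is therefore covered by at most $\theta^{-js}$ balls of radius $\theta^{j}\varrho$. This gives \eqref{assouad} for every compact subset of $\sing u$.
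\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is contained in Theorem \ref{existence}. For necessity, let $u \in \fM_{\Lambda}$. Every map in $W^{1,2}(B; N)$ lifts to a map in $W^{1,2}(B; \tilde{N})$ with the same energy density \cite{bc}. The lift of $u$ is minimizing, because its competitors project to competitors for $u$ with the same energy. Since $\tilde{N}$ is closed and simply-connected, Theorem \ref{universal} applies to all rescalings of the lift and gives \eqref{morrey}. Theorem \ref{upper} now completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
For (1), apply Theorem \ref{main} to a strongly separated self-similar Cantor set of dimension $s$.

For (2) we may assume $p < n$. Take $u$ as in (1) with $s > n-p$. By Theorem \ref{shi} and H\"older's inequality, $\int_{B_{r}(x)}|\nabla u|^{p} \geq cr^{n-p}$ for all $x \in \sing u$ and all small $r$. If $\nabla u$ were in $L^{p}_{\mathrm{loc}}$, the singular set would have finite $\cH^{n-p}$-measure, contrary to $s > n-p$.

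For (3), the two sets have Assouad dimensions $0$ and $1$, respectively \cite{fraser}.
\end{proof}

\end{document}
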